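\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand \Z{\mathbb{Z}}
\newcommand \Q{\mathbb{Q}}
\newcommand \C{\mathbb{C}}
\newcommand \la{\langle}
\newcommand \ra{\rangle}
\newcommand \del{\partial}
\renewcommand \L{\mathcal{L}}
\DeclareMathOperator \Ker{Ker}
\DeclareMathOperator \Aut{Aut}
\DeclareMathOperator \Mod{Mod}
\DeclareMathOperator \LMod{LMod}
\DeclareMathOperator \SMod{SMod}
\DeclareMathOperator \SO{SO}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{question}[definition]{Question}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

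\title{Two-point spheres and Birman-Hilden theory for 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A regular branched cover of closed $3$-manifolds induces a lifting map between mapping class groups.
Lucas showed that this map usually has infinite kernel when the exterior of the branch set is reducible.
We give a short proof, based on the fact that a power of the twist along a sphere meeting the branch set twice lifts to a product of squares of sphere twists.
One family of covers, which includes the double cover of the split union of two Hopf links, must be excluded from Lucas's statement.
We prove the statement in every other case, and show that it fails for every cover in this family.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivating question and main results}
Let $G$ be a finite group of orientation-preserving diffeomorphisms of a closed connected oriented $3$-manifold $M$, and let $p:M \rightarrow N = M/G$ be the quotient map.
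We always assume that the branch set $C \subseteq N$ is nonempty, and we write $N^\circ$ for its exterior.
Let $\Mod(N,C)$ be the group of isotopy classes of homeomorphisms of the pair $(N,C)$ that preserve the orientation of $N$.
The classes that lift to $M$ form a subgroup $\LMod_p(N)$, and lifting defines a homomorphism
\begin{equation*}
    \L_p:\LMod_p(N) \rightarrow \SMod_p(M)/\Gamma.
\end{equation*}
Here $\SMod_p(M) \leq \Mod(M)$ consists of the classes of lifts, and $\Gamma$ is the image of $G$.
Thus a class lies in $\Ker(\L_p)$ exactly when it has a lift that is isotopic to the identity.

\begin{question}
    For which covers is $\Ker(\L_p)$ infinite?
\end{question}

For regular covers by hyperbolic surfaces, the analogous kernel is trivial \cite{BH,MH}, and Margalit-Winarski \cite[Ques~11.4]{MW} asked what happens in dimension $3$.
The main theorem of Lucas \cite[Thm~A]{Luc24} asserts that $\Ker(\L_p)$ is infinite in each of the following cases:
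\begin{enumerate}[label=(\roman*)]
    \item $N^\circ$ has three or more prime factors;
    \item $N^\circ$ has two prime factors, one of which has nonempty boundary and does not Seifert fiber over the disk.
\end{enumerate}
Our purpose is to give a short proof of this theorem.
Case (ii) needs a correction, so we first describe the prime factors that cause trouble.
A \emph{meridian} is a curve on $\del N^\circ$ that bounds a small disk crossing $C$ once.

\begin{definition}
    A prime factor $W$ of $N^\circ$ is \emph{exceptional} if one of the following holds:
    \begin{enumerate}[label=(E\arabic*)]
        \item $W$ is closed and irreducible;
        \item $W$ has a Seifert fibration over the disk in which the meridian is a fiber;
        \item $W \cong T^2 \times [0,1]$, and the meridians on its two boundary tori have different slopes.
    \end{enumerate}
\end{definition}

\begin{mainTheorem}\label{thm:A}
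    Suppose that $N^\circ$ is not prime.
    Then $\Ker(\L_p)$ contains an element of infinite order, unless $N^\circ$ has exactly two prime factors and both are exceptional.
\end{mainTheorem}

Theorem \ref{thm:A} contains case (i).
It contains case (ii) except when one factor has type (E3) and the other is also exceptional.
For those covers the assertion of \cite{Luc24} is false, as the following converse shows.

\begin{mainTheorem}\label{thm:B}
    If $N^\circ$ has exactly two prime factors and both are exceptional, then $\Ker(\L_p)$ is finite.
\end{mainTheorem}

For instance, the split union $C$ of two Hopf links in $S^3$ satisfies (ii), yet the whole group $\Mod(S^3,C)$ is finite (Example \ref{ex:hopf}).
So Theorem \ref{thm:A} proves Lucas's statement for every cover for which it is true.
Together, the two theorems also decide the reducible cases left open in \cite{Luc24}.

As a supplement, we shorten the proof of Lucas's second theorem.
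Let $\L_n$ be the lifting map for the double cover of $S^3$ branched over the $n$-component unlink $C_n$.
Let $\rho \in \Mod(S^3,C_n)$ be the involution that flips each component over.

\begin{mainTheorem}[{\cite[Thm~C]{Luc24}}]\label{thm:C}
    For $n \geq 3$, the element $\rho$ normally generates $\Ker(\L_n)$ in $\Mod(S^3,C_n)$.
\end{mainTheorem}

\subsection{Key idea: two-point spheres}
Suppose that a sphere in $N$ meets $C$ in two points.
We can twist along it, using these points as the poles of the rotation.
The preimage of the sphere is a union of spheres, and a power of the twist lifts to a $4\pi$ twist along each of them.
This lift is isotopic to the identity because $\pi_1(\SO(3)) \cong \Z/2\Z$.
Downstairs, the poles are pinned to $C$, and the twist can have infinite order.
To prove Theorem \ref{thm:A}, we only have to find a sphere for which it does.

\subsection{Comparison with earlier proofs}
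The proof in \cite{Luc24} builds its mapping classes in two ways: as slides, and by realizing automorphisms of Seifert fibered groups.
It computes their action on a relative fundamental group of $M$.
It then uses the theorem of Hatcher-Wahl \cite[Prop~2.1]{HW}, which rests on geometrization, to pass from a trivial action on $\pi_1(M)$ to a statement about isotopy.
The sequel \cite{Luc25} reaches a stronger conclusion for three or more summands under a homological hypothesis, again starting from slides and their action on $\pi_1$.

Our proof of Theorem \ref{thm:A} uses one construction, and the isotopy in $M$ is explicit.
It needs neither $\pi_1(M)$ nor any theorem about mapping class groups.
It keeps two ideas of \cite[\S 4]{Luc24}: partial conjugation by a meridian, and the appeal to Waldhausen's theorem when a meridian has a central power.
Indeed, our twists induce the same kinds of automorphisms of $\pi_1(N^\circ)$ as Lucas's mapping classes.
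The twists themselves are classical.
They are Dehn twists along annuli in $N^\circ$ \cite{Joh}, familiar from the symmetry groups of composite knots.
The closest precedent we know for our use of them is \cite[Lem~8.1]{Luc24}, where the flip of an unknot is lifted to a sphere twist.

\subsection{Outline}
Section \ref{sec:prelim} lists the standard facts we need, and Section \ref{sec:twists} contains the entire proof of Theorem \ref{thm:A}.
Sections \ref{sec:exceptional} and \ref{sec:unlink} prove Theorems \ref{thm:B} and \ref{thm:C}.
They use deeper results from the literature, and Theorem \ref{thm:A} does not depend on them.

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the local form of $p$ and some facts about $3$-manifold groups.

\subsection{The branch set}
Near each point of $M$, the stabilizer acts as a finite subgroup of $\SO(3)$.
Hence $C$ is a disjoint union of circles and trivalent graphs.
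Away from the vertices, $p$ has the local form $(z,t) \mapsto (z^k,t)$ along $C$, where $z \in \C$ and $k \geq 2$.
The monodromy $\pi_1(N^\circ) \rightarrow G$ sends the corresponding meridian to an element of order $k$, so meridians are nontrivial in $\pi_1(N^\circ)$.
Every component of $\del N^\circ$ contains a meridian, and therefore none is a sphere.
A torus component surrounds a circle of $C$, so it has a single meridian slope.
We identify $\pi_1(N^\circ)$ with $\pi_1(N - C)$.

\subsection{Fundamental groups}
We use the following facts.
See \cite[\S 4.1]{MKS} for the first and \cite{Hem} for general background on the others.
\begin{enumerate}[label=(F\arabic*)]
    \item In a free product $A * B$, the centralizer of a nontrivial element of $A$ lies in $A$.
    In particular, a free product of two nontrivial groups has trivial center.

    \item Each prime factor of $N^\circ$ has nontrivial fundamental group (for closed factors, this is the Poincar\'e conjecture \cite{MT}).
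    Each is irreducible or is $S^1 \times S^2$.
    A factor with nonempty boundary is aspherical, so its fundamental group is torsion free.
    A factor with a compressible boundary torus is a solid torus.

    \item (Waldhausen \cite{Wal}.) Let $W$ be a compact orientable irreducible $3$-manifold with nonempty boundary.
    If $\pi_1(W)$ has nontrivial center, then $W$ Seifert fibers over an orientable surface $F$.

    \item For such a fibration, let $h$ be a regular fiber, $s$ the rank of $\pi_1(F)$, and $r$ the number of singular fibers.
    Then there are integers $m_j \geq 2$ and $n_j$ such that
    \begin{equation*}
        \pi_1(W) = \la h, x_1, \ldots, x_s, y_1, \ldots, y_r \mid h \text{ is central},\ y_j^{m_j} = h^{n_j} \ra.
    \end{equation*}
\end{enumerate}

\section{Twisting along two-point spheres}\label{sec:twists}

In this section, we prove Theorem \ref{thm:A}.
We first show that each twist has a power in $\Ker(\L_p)$.
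We then work out what it would mean for all of the twists to have finite order.

\subsection{Lifting a twist}
A \emph{two-point sphere} is an embedded sphere $\Sigma \subseteq N$ that meets $C$ transversely in exactly two points, neither of which is a vertex.
The core of the annulus $\Sigma - C$ is homotopic to a meridian, which we call the \emph{meridian of $\Sigma$}.
Writing $S^2 = \C \cup \{\infty\}$, we choose a neighborhood $U$ of $\Sigma$ with
\begin{equation*}
    (U, U \cap C) \cong (S^2 \times [0,1], \{0,\infty\} \times [0,1]).
\end{equation*}
The \emph{twist} $\tau_\Sigma \in \Mod(N,C)$ is the class of the map that equals $(z,t) \mapsto (e^{2\pi i t}z,t)$ on $U$ and the identity elsewhere.

\begin{lemma}\label{lem:lift}
    If the meridian of $\Sigma$ has monodromy of order $k$, then $\tau_\Sigma^{2k} \in \Ker(\L_p)$.
\end{lemma}
\begin{proof}
    The meridian generates $\pi_1(U - C) \cong \Z$, so each component of $p^{-1}(U - C)$ is the $k$-fold cyclic cover of $U - C$.
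    Filling in the two axes, we see that each component of $p^{-1}(U)$ is a copy of $S^2 \times [0,1]$ on which $p(z,t) = (z^k,t)$.
    Hence $\tau_\Sigma^{2k}$ has a lift that equals
    \begin{equation*}
        (z,t) \mapsto (e^{4\pi i t}z,t)
    \end{equation*}
    on each of these components and the identity elsewhere.
    The loop of rotations through the angles $4\pi t$ is nullhomotopic in $\SO(3)$.
    A based nullhomotopy $\gamma_u$ gives an isotopy $(z,t) \mapsto (\gamma_u(t)z,t)$ from this map to the identity, fixing $S^2 \times \{0,1\}$.
\end{proof}

\subsection{Twists of finite order}
Any sphere $S$ in the interior of $N^\circ$ gives rise to two-point spheres.
Join $S$ to a non-vertex point of $C$ by an arc whose interior misses $S \cup C$.
A regular neighborhood of the union of $S$ and the arc has two boundary spheres, and one of them is a two-point sphere.
We say that it is obtained by \emph{pushing $S$ across $C$}.
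It separates $N$ if and only if $S$ does.

\begin{lemma}\label{lem:order}
    Suppose that the twist along every two-point sphere has finite order.
    \begin{enumerate}[label=(\roman*)]
        \item If $N^\circ = W \# W'$ and $\pi_1(W') \neq 1$, then each meridian $\mu$ on $\del W$ has a positive power that is central in $\pi_1(W)$.
        \item The meridian of any nonseparating two-point sphere has finite order in $H_1(N^\circ)$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Both parts use the same observation: the twist changes an arc $\{z\} \times [0,1] \subseteq U - C$ by inserting one turn around the meridian.

    For (i), push the connected sum sphere across $C$ at the point encircled by $\mu$, and call the result $\Sigma$.
    Place the base point on the component of $\del U$ facing $W$.
    Then $\pi_1(N^\circ) = A * B$, where $A = \pi_1(W)$ and $B = \pi_1(W')$.
    Loops in $A$ can be moved off the pushing arc, and hence off $U$.
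    Loops in $B$ cross $U$ along a fixed arc and return along it.
    So, after orienting and basing $\mu \in A$ suitably, $\tau_\Sigma^m$ acts by
    \begin{equation*}
        a \mapsto a \quad (a \in A), \qquad b \mapsto \mu^m b \mu^{-m} \quad (b \in B).
    \end{equation*}
    For some $m \geq 1$, this automorphism is conjugation by an element $g$.
    Then $g$ centralizes $A \neq 1$, so by (F1) it lies in the center of $A$.
    Also $g^{-1}\mu^m \in A$ centralizes $B \neq 1$, so $g^{-1}\mu^m = 1$ by (F1).
    Thus $\mu^m$ is central in $A$.

    For (ii), let $\Sigma$ be a nonseparating two-point sphere with meridian $\mu$, and let $\gamma$ be a loop in $N - C$ that crosses it once.
    Then $\tau_\Sigma^m$ sends $[\gamma] \in H_1(N^\circ)$ to $[\gamma] \pm m[\mu]$.
    Hence $m[\mu] = 0$ for some $m \geq 1$.
\end{proof}

\subsection{Central meridians}
Next, we identify the prime factors that satisfy the conclusion of Lemma \ref{lem:order}(i).

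\begin{lemma}\label{lem:seifert}
    Let $W$ be a prime factor of $N^\circ$ with nonempty boundary.
    Suppose that each meridian on $\del W$ has a positive power that is central in $\pi_1(W)$.
    Then these meridians have infinite order in $H_1(W)$.
    Moreover, either $W$ has type (E3), or $W$ has a Seifert fibration over an orientable surface in which all of these meridians are fibers.
\end{lemma}
\begin{proof}
    Meridians have infinite order in $\pi_1(W)$ by (F2), so $\pi_1(W)$ has nontrivial center.
    Thus (F3) and (F4) apply.

    If $r + s \leq 1$, then $W$ is a solid torus or $T^2 \times [0,1]$, and $H_1(W) = \pi_1(W)$.
    On a solid torus, every slope that is nontrivial in $\pi_1$ is the fiber of some Seifert fibration over the disk.
    On $T^2 \times [0,1]$, either the two meridians have different slopes, or they are fibers of one fibration over the annulus.

    If $r + s \geq 2$, then $\pi_1(W)/\la h \ra$ is a nontrivial free product, so the center of $\pi_1(W)$ is $\la h \ra$ by (F1).
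    Since $W$ is not a solid torus, the group $\pi_1(T) \cong \Z^2$ of each boundary torus $T$ injects into $\pi_1(W)$.
    The meridian and the fiber on $T$ are primitive elements of this group with a common nontrivial power, so they agree up to orientation.
    Finally, $h$ has infinite order in $H_1(W)$, because $h \mapsto 1$, $x_i \mapsto 0$, $y_j \mapsto n_j/m_j$ defines a homomorphism to $\Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
If some twist $\tau_\Sigma$ has infinite order, then we are done by Lemma \ref{lem:lift}.
So assume that all of them have finite order.
Write $N^\circ = P_1 \# \cdots \# P_\ell$, where the $P_i$ are prime, $\ell \geq 2$, and $P_1$ has nonempty boundary.
We must show that $\ell = 2$ and that both factors are exceptional.

Suppose that $\ell \geq 3$.
Applying Lemma \ref{lem:order}(i) to $W = P_1 \# P_2$, we find that a meridian of $P_1$ has a positive power in the center of $\pi_1(P_1) * \pi_1(P_2)$.
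This center is trivial, whereas the meridian has infinite order by (F2).
Hence $\ell = 2$.

By Lemma \ref{lem:order}(i), Lemma \ref{lem:seifert} now applies to each factor with nonempty boundary.
In particular, every meridian has infinite order in $H_1(N^\circ) = H_1(P_1) \oplus H_1(P_2)$.
By Lemma \ref{lem:order}(ii), every two-point sphere therefore separates $N$.

On the other hand, a non-exceptional factor $P_i$ yields a nonseparating two-point sphere.
If $P_i$ is closed, then it is $S^1 \times S^2$, and we push its nonseparating sphere across $C$.
Otherwise, by Lemma \ref{lem:seifert}, it fibers over an orientable surface other than the disk, with its meridians as fibers.
This surface contains a nonseparating proper arc that misses the cone points.
The preimage of the arc is a nonseparating annulus bounded by two meridians, which we may take to be disjoint from the connected sum ball.
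Capping it off with two meridian disks gives the required sphere.
Thus both factors are exceptional. \qed

\section{The exceptional covers}\label{sec:exceptional}

In this section, we prove Theorem \ref{thm:B} and discuss the Hopf link example.
Exceptional factors have only tori in their boundaries, so we assume from now on that $C$ is a link.

\subsection{The orbifold group}
Let $\Pi$ be the quotient of $\pi_1(N^\circ)$ obtained by killing $\mu^k$ for each meridian $\mu$, where $k$ is the order of its monodromy.
This is the orbifold fundamental group of $N$, called the relative fundamental group in \cite{Luc24}.
By van Kampen's theorem, $\pi_1(M)$ is the kernel of $\Pi \rightarrow G$, and the outer action of $G$ on $\pi_1(M)$ is given by conjugation in $\Pi$.
A liftable homeomorphism permutes the conjugacy classes of the elements $\mu^{\pm k}$, so it induces an outer automorphism of $\Pi$.

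\begin{lemma}\label{lem:inner}
    Suppose that $\Pi$ is a free product of two nontrivial groups, not both of order $2$.
    Then each element of $\Ker(\L_p)$ induces an inner automorphism of $\Pi$.
\end{lemma}
\begin{proof}
    Let $\psi$ be the induced automorphism.
    Each lift is isotopic to a deck transformation, so after composing $\psi$ with an inner automorphism of $\Pi$, we may assume that it fixes $\pi_1(M)$ pointwise.
    For $x \in \Pi$ and $y \in \pi_1(M)$, we then have $\psi(x)y\psi(x)^{-1} = \psi(xyx^{-1}) = xyx^{-1}$.
    Thus the centralizer of $x^{-1}\psi(x)$ has finite index.
    But the centralizer of a nontrivial element of a free product is cyclic or lies in a conjugate of a factor \cite[\S 4.1]{MKS}, and such subgroups of $\Pi$ have infinite index.
    Hence $\psi(x) = x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We use two results from the literature.
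\begin{enumerate}[label=(\alph*)]
    \item Every homeomorphism of a compact $3$-dimensional polyhedron is isotopic to a piecewise linear one \cite{Bro}.
    Applied to $N$ with $C \times [0,1]$ attached along $C \times \{0\}$, this shows that each element of $\Mod(N,C)$ has a piecewise linear representative.
    By uniqueness of regular neighborhoods, we can take this representative to preserve $N^\circ$.
    As usual for links, the isotopy class of its restriction to $N^\circ$ then determines the element (straighten a meridian disk in each solid torus and use the Alexander trick).

    \item Let $X$ be a compact connected orientable $3$-manifold, and let $S$ be a boundary component such that no other boundary component is a sphere.
    The orientation-preserving mapping classes of $X$ rel $S$ that act trivially on $\pi_1(X)$ are generated by twists along spheres and properly embedded disks \cite[\S 1, Prop~2.1]{HW}.
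\end{enumerate}

Let $N^\circ = W_1 \# W_2$ with both factors exceptional.
Let $S$ be the connected sum sphere, let $X_i$ be the side of $S$ corresponding to $W_i$, and let $A_i = \pi_1(X_i)$, based on $S$.
The elements of $\Ker(\L_p)$ that preserve each oriented component of $C$ form a subgroup $K$ of finite index.
We will show that $K$ has order at most $2$.

Represent an element of $K$ by a homeomorphism $f$ as in (a).
Both $W_i$ are irreducible, so an innermost disk argument shows that every essential sphere in $N^\circ$ is isotopic to $S$.
We may therefore assume that $f(S) = S$.
Since $f$ preserves the components of $C$, it preserves each $X_i$, and we may further assume that it fixes $S$ pointwise.
Let $\phi_i$ be the induced automorphism of $A_i$.

First, we claim that $\phi_i$ is the identity.
We have $\Pi = \overline{A}_1 * \overline{A}_2$, where $\overline{A}_i$ is the quotient of $A_i$ by the appropriate powers of its meridians.
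Both factors are nontrivial, by (F2) or because meridians survive in $G$.
If both have order $2$, then $f$ acts trivially on them.
Otherwise, Lemma \ref{lem:inner} says that $f$ acts on $\Pi$ as conjugation by some element.
This element normalizes both factors, so it is trivial.
In either case, $\phi_i$ induces the identity on $\overline{A}_i$, which proves the claim in type (E1).

In types (E2) and (E3), the meridians generate a central torsion free subgroup $Z \leq A_i$, which contains the kernel of $A_i \rightarrow \overline{A}_i$.
Thus $x \mapsto x^{-1}\phi_i(x)$ is a homomorphism $A_i \rightarrow Z$.
It vanishes on $Z$, because $f$ preserves each oriented meridian.
In both types, $A_i$ is generated by elements that have a positive power in $Z$, so this homomorphism is trivial.
This proves the claim.

Next, we show that $f|_{X_i}$ is isotopic rel $S$ to a power of the sphere twist along $S$.
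If $W_i$ is not a solid torus, then its boundary is empty or incompressible, so each disk twist in $X_i$ is isotopic to a sphere twist.
Each sphere in $X_i$ bounds a ball or is parallel to $S$, so (b) gives the result.
If $W_i$ is a solid torus, then $f$ preserves its compressing slope, the oriented meridian, and the orientation.
Hence $f$ acts trivially on $H_1(\del W_i)$, and its extension to $W_i$ is isotopic to the identity.
The isotopy carries the ball $W_i - X_i$ around a loop, and by composing with rotations of the solid torus we can make this loop nullhomotopic.
What remains is a loop of rotations of the ball, which gives a power of the twist along $S$.

So $K$ lies in the group generated by the twist along $S$, which has order at most $2$. \qed

\subsection{The Hopf link}

\begin{example}\label{ex:hopf}
    Let $C \subseteq S^3$ be the split union of two Hopf links, and let $p$ be the double cover branched over $C$.
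    Both prime factors of $N^\circ$ are $T^2 \times [0,1]$.
    This manifold has two boundary components, so it does not fiber over the disk, and hypothesis (ii) of \cite[Thm~A]{Luc24} holds.
    However, the two meridians of each Hopf link form a basis of $A_i \cong \Z^2$.
    Thus the automorphisms $\phi_i$ above are trivial for every mapping class that preserves the oriented components of $C$, and the last step of the proof shows that $\Mod(S^3,C)$ is finite.
    This agrees with Boyd-Bregman's computation of the smooth motion groups of split links \cite[Cor~C, Ex~4.12]{BB}.
\end{example}

\begin{remark}
    The argument for case (ii) in \cite[\S 4.3]{Luc24} shows that each meridian is a fiber of some Seifert fibration, and then needs one fibration that works for all of them.
    By Lemma \ref{lem:seifert}, such a fibration exists except in type (E3).
    Theorem \ref{thm:B} also corrects the example in \cite[\S 4.5]{Luc24} when its closed summand is irreducible.
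    The lift considered there conjugates each free factor of $\pi_1(M)$ by its own copy of a noncentral element, and so it is not inner.
\end{remark}

\section{The double cover of the unlink}\label{sec:unlink}

In this section, we prove Theorem \ref{thm:C}.
The proof in \cite{Luc24} uses the action of the kernel on a contractible complex of McCullough-Miller.
We use an older presentation of Fouxe-Rabinovitch in its place.

\subsection{Known results}
Here $\pi_1(S^3 - C_n)$ is the free group $F_n$ on meridians $y_1, \ldots, y_n$, and $\Pi = (\Z/2\Z)^{*n}$.
Let $\rho_i \in \Aut(F_n)$ invert $y_i$, and for $i \neq j$ let $\alpha_{ij}$ send $y_i$ to $y_jy_iy_j^{-1}$; each of these fixes the other generators.
Thus $\rho$ is represented by $\rho_1 \cdots \rho_n$.
Let $P$ be the group generated by the $\alpha_{ij}$.
\begin{enumerate}[label=(\alph*)]
    \item The action on $\pi_1$ identifies the mapping class group of $(B^3,C_n)$ rel $\del B^3$ with the subgroup $P \rtimes (\la \rho_1, \ldots, \rho_n \ra \rtimes S_n)$ of $\Aut(F_n)$ \cite{Gol}.
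    Capping off $B^3$ maps this group onto $\Mod(S^3,C_n)$.
    It kills the inner automorphisms, since they arise by pushing the capping ball around loops.

    \item The image of $P$ in $\Aut(\Pi)$ has defining relations $\alpha_{ij}^2 = 1$ and
    \begin{equation*}
        [\alpha_{ij},\alpha_{k\ell}] = [\alpha_{ik},\alpha_{jk}] = [\alpha_{ij},\alpha_{ik}\alpha_{jk}] = 1,
    \end{equation*}
    where different letters denote different indices \cite{FR,Gil}.
    The displayed relations already hold in $P$, so the elements $\alpha_{ij}^2$ normally generate the kernel of $P \rightarrow \Aut(\Pi)$.

    \item The disks spanning the components of $C_n$ lift to $n$ spheres, which cut $M \cong (S^1 \times S^2)^{\#(n-1)}$ into two $n$-holed $3$-spheres.
    The twists $T_1, \ldots, T_n$ along these spheres are commuting involutions, and the only further relation among them is $T_1 \cdots T_n = 1$ \cite{Lau,BBP}.
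\end{enumerate}

\subsection{Proof of Theorem \ref{thm:C}}
We first recall the calculation of \cite[Lem~8.1]{Luc24}.
A ball around the $i$th spanning disk lifts to $S^2 \times [-1,1]$, where the deck involution is $(x,t) \mapsto (\overline{x},-t)$ and the bar denotes reflection in the equator.
Let $R_\theta$ be rotation through $\theta$ about an axis in the equatorial plane.
The map $(x,t) \mapsto (R_{\pi(t+1)}x,t)$ represents $T_i$ and commutes with the involution.
It descends to a homeomorphism that is supported in the ball and reverses the circle, so $\rho_i$ lifts to $T_i$.
The deck involution acts on $H_1(M)$ by $-1$, so it is not a product of sphere twists.
By (c), we conclude that
\begin{equation}\label{eqn:flips}
    \Ker(\L_n) \cap \la \rho_1, \ldots, \rho_n \ra = \{1,\rho\}.
\end{equation}
In particular, $\Ker(\L_n)$ contains the normal closure $R$ of $\rho$.

Conversely, let $\phi \in \Aut(F_n)$ represent an element of $\Ker(\L_n)$ as in (a).
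Since $n \geq 3$, Lemma \ref{lem:inner} lets us change $\phi$ by an inner automorphism so that it acts trivially on $\Pi$.
Its $S_n$-coordinate is then trivial, as we see by abelianizing $\Pi$.
So $\phi = u\varepsilon$, where $u \in P$ and $\varepsilon \in \la \rho_1, \ldots, \rho_n \ra$.
Since $\varepsilon$ acts trivially on $\Pi$, so does $u$.
By (b), $u$ is a product of conjugates of the elements $\alpha_{ij}^{\pm 2}$.
Now $\rho\alpha_{ij}\rho^{-1} = \alpha_{ij}^{-1}$, so $\alpha_{ij}^2 = \alpha_{ij}\rho\alpha_{ij}^{-1}\rho^{-1} \in R$, and hence $u \in R$.
It follows that $\varepsilon \in \Ker(\L_n)$, so $\varepsilon \in \{1,\rho\}$ by \eqref{eqn:flips}.
Thus $\phi$ represents an element of $R$. \qed

\begin{thebibliography}{Luc25}

\bibitem[BB]{BB} R.~Boyd and C.~Bregman, \emph{Embedding spaces of split links}, arXiv:2207.00619.

\bibitem[BBP]{BBP} T.~Brendle, N.~Broaddus, and A.~Putman, \emph{The mapping class group of connect sums of $S^2 \times S^1$}, Trans. Amer. Math. Soc. 376 (2023).

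\bibitem[BH]{BH} J.~S. Birman and H.~M. Hilden, \emph{On isotopies of homeomorphisms of Riemann surfaces}, Ann. of Math. 97 (1973), 424--439.

\bibitem[Bro]{Bro} E.~M. Brown, \emph{The Hauptvermutung for 3-complexes}, Trans. Amer. Math. Soc. 144 (1969), 173--196.

\bibitem[FR]{FR} D.~I. Fouxe-Rabinovitch, \emph{\"Uber die Automorphismengruppen der freien Produkte. I}, Mat. Sbornik 8 (1940), 265--276.

\bibitem[Gil]{Gil} N.~D. Gilbert, \emph{Presentations of the automorphism group of a free product}, Proc. London Math. Soc. 54 (1987), 115--140.

\bibitem[Gol]{Gol} D.~L. Goldsmith, \emph{The theory of motion groups}, Michigan Math. J. 28 (1981), 3--17.

\bibitem[Hem]{Hem} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[HW]{HW} A.~Hatcher and N.~Wahl, \emph{Stabilization for mapping class groups of 3-manifolds}, Duke Math. J. 155 (2010), 205--269.

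\bibitem[Joh]{Joh} K.~Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem[Lau]{Lau} F.~Laudenbach, \emph{Topologie de la dimension trois: homotopie et isotopie}, Ast\'erisque 12 (1974).

\bibitem[Luc24]{Luc24} T.~Lucas, \emph{Birman-Hilden theory for 3-manifolds}, arXiv:2408.07798. Statements and numbering refer to the arXiv version.

\bibitem[Luc25]{Luc25} T.~Lucas, \emph{Isotopy versus equivariant isotopy in dimensions three and higher}, arXiv:2508.11104.

\bibitem[MH]{MH} C.~Maclachlan and W.~J. Harvey, \emph{On mapping-class groups and Teichm\"uller spaces}, Proc. London Math. Soc. 30 (1975), 496--512.

\bibitem[MKS]{MKS} W.~Magnus, A.~Karrass, and D.~Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem[MT]{MT} J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

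\bibitem[MW]{MW} D.~Margalit and R.~R. Winarski, \emph{Braid groups and mapping class groups: the Birman--Hilden theory}, Bull. London Math. Soc. 53 (2021), 643--659.

\bibitem[Wal]{Wal} F.~Waldhausen, \emph{Gruppen mit Zentrum und 3-Mannigfaltigkeiten}, Topology 6 (1967), 505--517.

\end{thebibliography}

\end{document}
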